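\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\NIE}{NIE}
\DeclareMathOperator{\NDE}{NDE}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf Natural effects in semicompeting risks with treatment-induced confounding: an impossibility theorem and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In clinical studies with an intermediate and a terminal event, treatment often affects time-varying confounders of the two events. Natural direct and indirect effects are then not identified. Randomized interventional effects are reported instead, although the interventional indirect effect can be nonzero when no patient has an indirect effect. In this article, we show that no formula of the same kind is free of this defect, and we determine what can be learned in its place. We characterize the observed distributions that are compatible with the absence of individual-level mediation. We prove that the only identified indirect effect that vanishes under this null and varies analytically along mixtures of populations is identically zero. Moreover, no identified decomposition of the total effect, analytic or not, respects both the direct and the indirect null. We then derive sharp bounds on the natural effects in continuous time for an arbitrary confounder process, together with a necessary and sufficient condition for point identification. For jump confounders without latent frailty, the sharp bounds solve a backward equation. Under Cox models, we estimate the bounds at the root-$n$ rate by linear programming.
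\end{abstract}

\section{Introduction: Sharp nulls and natural effects in semicompeting risks}

In many clinical studies, a patient may experience a nonfatal event before dying, while death ends the observation of that event. Such data are called semicompeting risks \cite{fine}. Investigators want to know how much of a treatment's effect on death passes through the nonfatal event.

Our motivation is the transplantation study of Deng et al.\ \cite{deng}. The treatment is the donor type and the intermediate event is relapse. Graft-versus-host disease (GVHD) is affected by the donor type, can start at any time, and changes the hazards of both relapse and death. It is therefore a time-varying, treatment-induced confounder.

Natural direct and indirect effects \cite{rg,pearl} are averages of individual effects and sum to the total effect. They have been adapted to semicompeting risks \cite{huang}, but a treatment-induced confounder prevents their identification \cite{avin}. Separable effects avoid the problem only if the components of treatment act on separate parts of the confounder \cite{stensrud}.

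The randomized interventional framework replaces the patient's own mediator by a random draw \cite{vvr,vt,zheng}, and Deng et al.\ \cite{deng} developed it for semicompeting risks in continuous time. The resulting effects are identified. However, Miles \cite{miles} showed that the interventional indirect effect can be nonzero when no individual has an indirect effect, a criticism that Deng et al.\ acknowledge. Further draws, known as recanting twins, have since been proposed \cite{diaz,vo}. This raises a basic question: is there some draw, or some other identified formula, that measures mediation correctly?

An alternative is to bound the natural effects. For a confounder measured once, before the mediator, Miles et al.\ \cite{mkmt} obtained bounds by linear programming when the confounder is discrete. Recently, Levis and Bonvini \cite{lb} obtained sharp bounds for a general confounder of this type by optimal transport and constructed efficient estimators. They also announce work on the properties of particular interventional analogues. These bounds do not cover a confounder that evolves alongside the mediator and responds to it, as GVHD does.

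In this article, we answer the question above and solve the bounding problem in continuous time. We first characterize the observed laws compatible with no individual-level mediation, and hence all identified measures that respect this null (Theorem \ref{t:null}). We then prove that every such measure that is analytic along mixtures is identically zero, and that no identified decomposition respects both sharp nulls (Theorem \ref{t:imp}). This rules out the whole class of draw-based formulas at once, including those for the classical setting with one measurement time. Next, we derive the sharp bounds on natural effects for an arbitrary confounder process and state exactly when they collapse to a point (Theorem \ref{t:bounds}). Without a latent frailty in the confounder, the sharp bounds solve a backward equation (Theorem \ref{t:hjb}). Finally, we show that the bounds of Theorem \ref{t:bounds} can be estimated at the root-$n$ rate from the Cox models fitted in \cite{deng} (Theorem \ref{t:est}).

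\section{Natural effects with time-varying confounders}

\subsection{Potential outcomes}

Let $Z\in\{0,1\}$ be the treatment. We call the intermediate event relapse and the terminal event death, and we condition on baseline covariates $X$ throughout. Fix a time $t$ of interest. Event times take values in $\mathcal T=(0,t]\cup\{\infty\}$, where $\infty$ means no event by $t$. Let $\mu$ be Lebesgue measure on $(0,t]$ plus a unit mass at $\infty$.

A confounder path $\ell$ is a c\`adl\`ag function from $[0,t]$ to $\mathbb R^d$, with $d$ arbitrary. It may contain event indicators, scheduled measurements and continuously monitored biomarkers. Its initial value is taken after treatment. We write $\ell^r$ for the path stopped at $r$, with $\ell^\infty=\ell$.

Let $L(z,r)$ and $T_2(z,r)$ be the confounder path and the death time under treatment $z$ when relapse is set to occur at $r$. Let $T_1(z)$ be the relapse time under treatment $z$. Both $L(z,r)$ and $T_1(z)$ describe what would happen if death did not intervene.

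\begin{assumption}[Independent errors]\label{a:ie}
There are independent random elements $\varepsilon_L,\varepsilon_1,\varepsilon_2$ and measurable maps $f_L,f_1,f_2$ such that
\[
L(z,r)=f_L(z,r,\varepsilon_L),\quad T_1(z)=f_1(z,L(z,\infty),\varepsilon_1),\quad T_2(z,r)=f_2(z,r,L(z,r),\varepsilon_2).
\]
(1) The paths $L(z,r)$ and $L(z,\infty)$ agree on $[0,r]$.
(2) For fixed arguments, $f_1(z,\ell,\varepsilon_1)$ has hazard $\lambda_*(s;z,\ell)>0$ and $f_2(z,r,\ell,\varepsilon_2)$ has hazard $\lambda(s;z,r,\ell)$. The hazards are bounded, measurable, and depend on $\ell$ only through its values on $[0,s)$. Moreover, $\lambda(s;z,r,\ell)=\lambda(s;z,\infty,\ell)$ for $s\le r$.
\end{assumption}

\begin{assumption}[Treatment, consistency and censoring]\label{a:std}
$Z$ is independent of the errors and $0<P(Z=1)<1$. If $Z=z$, we observe $T_2(z,T_1(z))$, the path $L(z,T_1(z))$ until death, and $T_1(z)$ if it precedes death. Censoring is random given the observed history and satisfies positivity, so that the law of these uncensored data is identified.
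\end{assumption}

Assumption \ref{a:ie} is the usual independent-errors model, with one error for each process. It permits any latent structure within the confounder process, such as the variable $U_1$ in the causal diagram of \cite{deng}. It excludes unmeasured causes shared by different processes, and it is stronger than the single-world assumptions in \cite{deng}. A stronger model only strengthens an impossibility result. For the bounds, it is the continuous-time counterpart of the model in \cite{mkmt,lb}.

A \emph{model} is a system satisfying both assumptions. Its \emph{observed law} $P$ is the pair of arm-specific laws of the uncensored data. Define:
\begin{itemize}
\item $Q_{z,r}$, the law of $L(z,r)$;
\item $G_z(\ell)$, the law of $f_1(z,\ell,\varepsilon_1)$, with density $g_{z,r}(\ell)$ at $r$ with respect to $\mu$;
\item $D_{z,r}(\ell)$, the law of $f_2(z,r,\ell,\varepsilon_2)$.
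\end{itemize}
The density $g_{z,r}(\ell)$ is computed from $\lambda_*$ and depends only on $\ell^r$.

\begin{lemma}\label{l:id}
Two models have the same observed law if and only if, for each $z$, they have the same measure $\mu(dr)Q_{z,r}(d\ell)$ and, almost everywhere for this measure, the same $g_{z,r}(\ell)$ and $D_{z,r}(\ell)$.
\end{lemma}

The proof is in Supplementary Material A. Let $F_z=P\{T_2(z,T_1(z))\le t\}$, which is identified. The natural direct and indirect effects are
\[
\NDE=\psi-F_0,\qquad \NIE=F_1-\psi,\qquad\text{where}\quad \psi=P\{T_2(1,T_1(0))\le t\}.
\]
Without time-varying confounders, $\psi$ equals the interventional functional $F(t;0,1)$ of \cite{deng}.

\subsection{The sharp null}

Following Miles \cite{miles}, the \emph{sharper null} states that, with probability one,
\[
T_1(0)=T_1(1)\qquad\text{or}\qquad T_2(z,r)=T_2(z,\infty)\ \text{ for both } z \text{ and almost every } r.
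\]
That is, for each patient, either treatment does not affect relapse or relapse does not affect death. Given $(\varepsilon_L,\varepsilon_2)$, the relapse times have densities with respect to $\mu$. The sharper null therefore implies the \emph{sharp null}, $T_2(z,T_1(0))=T_2(z,T_1(1))$ for both $z$, and hence $\NIE=0$.

An \emph{identified measure} is a real function $\Phi(P)$. It satisfies the \emph{sharper null criterion} if it vanishes whenever $P$ is generated by a model obeying the sharper null. This is a weaker demand than vanishing under the sharp null.

To describe these laws, call a nonnegative measure $I\le Q_{z,\infty}$ \emph{inert in arm $z$} if, for almost every $r\le t$ and all measurable sets $S$,
\begin{equation}\label{e:inert}
I\{\ell:(\ell^r,D_{z,\infty}(\ell))\in S\}\le Q_{z,r}\{\ell:(\ell^r,D_{z,r}(\ell))\in S\}.
\end{equation}
An inert measure describes a subpopulation whose prognosis could be left unchanged by a relapse at any time.

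\begin{theorem}\label{t:null}
An observed law is generated by some model obeying the sharper null if and only if there are measures $I_0,I_1$, inert in arms $0$ and $1$, such that
\begin{equation}\label{e:match}
(Q_{0,\infty}-I_0)\circ G_0^{-1}=(Q_{1,\infty}-I_1)\circ G_1^{-1}.
\end{equation}
Consequently, an identified measure satisfies the sharper null criterion if and only if it vanishes on these laws.
\end{theorem}

The proof is in Supplementary Material B. Equation \eqref{e:match} says that, once the inert subpopulations are removed, the individual relapse hazard curves have the same distribution in both arms. The theorem lists every testable implication of the sharper null. Kwon and Roth \cite{kr} studied the corresponding question for the opposite null of full mediation.

This set of laws is too large for a nontrivial formula to vanish on it. Given $P$, let $P^{(1)}$ be $P$ with a coordinate constantly equal to $1$ appended to the confounder. Let $P^{(0)}$ have the appended coordinate $0$, and let its arm $z$ behave as arm $1-z$ of $P$ with the effects of relapse switched off. Thus, whatever the relapse time, the confounder has law $Q_{1-z,\infty}$ and the death hazard is $\lambda(s;1-z,\infty,\ell)$. The relapse hazard is $\lambda_*(s;1-z,\ell)$. Put
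\[
P_\alpha=\alpha P^{(1)}+(1-\alpha)P^{(0)}\qquad\text{in each arm.}
\]
We call $\Phi$ \emph{analytic} if, for every $P$ in its domain, the function $\alpha\mapsto\Phi(P_\alpha)$ is defined and real analytic on $(0,1)$ and tends to $\Phi(P)$ as $\alpha\uparrow1$.

\begin{theorem}\label{t:imp}
(i) For every $P$ and every $\alpha\le1/2$, the law $P_\alpha$ is generated by a model obeying the sharper null. Hence an analytic identified measure that satisfies the sharper null criterion is identically zero.

(ii) There is a law with $F_1\ne F_0$ that is generated both by a model with $T_1(0)=T_1(1)$ and by a model with $T_2(0,r)=T_2(1,r)$ for all $r$. Hence the total effect is not the sum of two identified measures, one vanishing under the first null and the other under the second.
\end{theorem}

The proof is in Supplementary Material B. It lets treatment switch a binary confounder, a device from the counterexample of Miles \cite{miles}. Here the device is applied to every law, and analytic continuation carries the conclusion from $\alpha\le1/2$ to $\alpha=1$.

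\begin{remark}\label{r:analytic}
Draw-based formulas are analytic. Under $P_\alpha$, the appended coordinate has probabilities $\alpha$ and $1-\alpha$, and conditional laws given this coordinate are free of $\alpha$. Consider the functions of $\alpha$ with a bounded holomorphic extension to a complex neighborhood of $[0,1]$, uniformly in any other arguments. This class is closed under sums, products, exponentials, integration against bounded kernels free of $\alpha$, and division by members bounded away from zero on $[0,1]$. A formula built in finitely many such steps, and unchanged by appending a constant coordinate, is therefore analytic.

For example, the marginal relapse hazard among survivors, from which \cite{deng} draws, is a ratio of affine functions of $\alpha$ whose denominator is bounded below. The conditional interventional effects of \cite{zheng,deng} are affine in $\alpha$.
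\end{remark}

\begin{remark}
The proof of Theorem \ref{t:imp}(i) does not use event times. It applies to the classical structure of treatment, confounder, mediator and outcome, where $P^{(0)}$ is formed by exchanging the arms and freezing the mediator argument of the outcome equation. Recanting-twin effects are polynomials in $\alpha$, so no nonzero combination of them satisfies the sharper null criterion. This does not contradict \cite{diaz,vo}, whose criteria concern different, path-by-path nulls.
\end{remark}

\subsection{Sharp bounds on direct and indirect effects}

Write $A=L(0,\infty)$, $B=L(1,\infty)$ and $g_r=g_{0,r}$. Let $k_r(\ell)$ be the probability of $(0,t]$ under $D_{1,r}(\ell)$. Conditioning on $\varepsilon_L$ gives
\begin{equation}\label{e:psi}
\psi=\int_{\mathcal T}E\{g_r(A)\,k_r(L(1,r))\}\,\mu(dr).
\end{equation}
This expression involves a continuum of worlds, one for each relapse time. World $r$ follows $B$ up to time $r$ and then branches off.

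Let $\Pi$ be the set of couplings of $Q_{0,\infty}$ and $Q_{1,\infty}$, and let $c$ be an upper bound for $g$. For $(A,B)\sim\pi\in\Pi$, define
\[
a_r(y_1)=\pi\{g_r(A)>y_1\mid B^r\},\qquad b_r(y_2)=Q_{1,r}\{k_r(\ell)>y_2\mid \ell^r=B^r\},
\]
and
\begin{align*}
J^+(\pi)&=\int_{\mathcal T}\int_0^c\int_0^1E\min\{a_r(y_1),b_r(y_2)\}\,dy_2\,dy_1\,\mu(dr),\\
J^-(\pi)&=\int_{\mathcal T}\int_0^c\int_0^1E\max\{a_r(y_1)+b_r(y_2)-1,0\}\,dy_2\,dy_1\,\mu(dr).
\end{align*}
Also let $\bar k_r=E\{k_r(L(1,r))\mid B^r\}$, which is an identified function of $B^r$.

\begin{theorem}\label{t:bounds}
(i) The set of values of $\psi$ over all models generating $P$ is exactly $[\psi^-,\psi^+]$, where
\[
\psi^-=\min_{\pi\in\Pi}J^-(\pi),\qquad\psi^+=\max_{\pi\in\Pi}J^+(\pi),
\]
and both extrema are attained.

(ii) The natural effects are point identified, that is, $\psi^-=\psi^+$, if and only if
\begin{gather}
\Var\{g_r(A)\}\cdot E\big[\Var\{k_r(L(1,r))\mid B^r\}\big]=0\quad\text{for almost every } r\le t,\label{e:c1}\\
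\int_{\mathcal T}\int_{\mathcal T}\Cov\{g_r(A),g_s(A)\}\,\Cov(\bar k_r,\bar k_s)\,\mu(dr)\,\mu(ds)=0.\label{e:c2}
\end{gather}
\end{theorem}

The proof is in Supplementary Material C. Since $a_r$ is affine in $\pi$, both bounds are values of convex programs. If the confounder is constant in time, then $b_r$ is an indicator and we recover the linear transport problem of \cite{mkmt,lb}. In general, the programs are nonlinear because each branch can depend separately on the propensity to relapse at its branching time.

Part (ii) gives two conditions that involve only the observed law. They extend the sufficient condition of no mediator--confounder interaction \cite{tv} to a necessary and sufficient one. For population-level effects, append $X$ to the confounder and restrict $\Pi$ to couplings that match $X$. The proof of part (i) is unchanged.

\begin{remark}
The point of $[F_1-\psi^+,F_1-\psi^-]$ closest to zero is an identified measure that vanishes under the sharp null. It never has the wrong sign, never overstates $|\NIE|$, and equals $\NIE$ whenever that is identified. By Theorem \ref{t:imp}, it cannot be analytic.
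\end{remark}

\subsection{Confounders without latent frailty}

The bounds can narrow if the past of one world does not help to predict the confounder in another.

\begin{assumption}[No latent frailty in the confounder]\label{a:nf}
The confounder takes finitely many values. The process $L(z,r)$ jumps to $e$ with a bounded intensity $q(s,e;z,r,\ell)$ that depends only on its own past. There is a filtration $\mathcal G_s\subseteq\sigma(\varepsilon_L)$ to which all the $L(z,r)$ are adapted and in which they keep these intensities.
\end{assumption}

This holds when the errors driving the confounder are independent over time, that is, when they form a Poisson random measure shared by all worlds.

Let $K_s(h')$ be the risk of death by $t$ in arm 1 for a patient who relapses at $s$ with confounder history $h'$. It is computed from $q$ and $\lambda$. Let $h,h'$ be paths that are constant on $[s,t]$, and let $h_e$ be $h$ changed to $e$ on $[s,t]$. For a function $V_s(h,h')$, put
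\begin{gather*}
\Delta_e=V_s(h_e,h')-V_s(h,h'),\qquad\Delta'_{e'}=V_s(h,h'_{e'})-V_s(h,h'),\\
\Delta_{ee'}=V_s(h_e,h'_{e'})-V_s(h,h')-\Delta_e-\Delta'_{e'}.
\end{gather*}
With $q_0(e)=q(s,e;0,\infty,h)$ and $q_1(e')=q(s,e';1,\infty,h')$, define
\begin{align*}
\mathcal H^+_sV(h,h')={}&\lambda_*(s;0,h)\{K_s(h')-V_s(h,h')\}+\lambda(s;1,\infty,h')\{1-V_s(h,h')\}\\
&+\sum_eq_0(e)\Delta_e+\sum_{e'}q_1(e')\Delta'_{e'}+\max_\rho\sum_{e,e'}\rho(e,e')\Delta_{ee'}.
\end{align*}
The maximum is over nonnegative matrices $\rho$ with row sums at most $q_0(e)$ and column sums at most $q_1(e')$. Define $\mathcal H^-$ with the minimum instead.

\begin{theorem}\label{t:hjb}
For each sign, the equation $V^\pm_s=\int_s^t\mathcal H^\pm_uV^\pm\,du$ has a unique bounded measurable solution. Under Assumptions \ref{a:ie}--\ref{a:nf}, the set of values of $\psi$ is exactly
\[
\big[\min EV^-_0(A^0,B^0),\ \max EV^+_0(A^0,B^0)\big],
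\]
where the extrema are over couplings of the two initial values.
\end{theorem}

The proof is in Supplementary Material D. Apart from the initial coupling, the only unidentified quantity is the rate $\rho$ at which the confounder jumps simultaneously under both treatments. The dynamic programming argument is adapted from optimal Markovian couplings and bicausal transport \cite{chen,bblz,moulos}.

\section{Estimation}

We use the Markov Cox models of \cite{deng}, in which the confounder is the counting process of a single event, GVHD. All baseline hazards are taken to be positive and bounded. At a fixed covariate value, the bounds of Theorem \ref{t:bounds} depend on a parameter $\theta$ consisting of:
\begin{itemize}
\item the cumulative baseline hazards $H_0,H_1$ of GVHD in the two arms, $\Lambda_*$ of relapse in arm 0, and $\Lambda$ of death in arm 1;
\item the log hazard ratio $\gamma_*$ of GVHD on relapse in arm 0;
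\item the log hazard ratios in arm 1 of GVHD on death, $\gamma$, of relapse on death, $\eta$, and of relapse on GVHD, $\eta_L$.
\end{itemize}
Let $\|\theta-\theta'\|$ be the largest difference between components, using the supremum norm for functions.

Let $(U_0,U_1)$ have a joint law $C$ with standard exponential margins, and generate the GVHD statuses without relapse as $1\{U_z\le H_z(s)\}$. Put $\tau_r(s)=H_1(s\wedge r)+e^{\eta_L}\{H_1(s)-H_1(s\wedge r)\}$, $O_r=\{U_1>H_1(r)\}$, and
\begin{align*}
w_r&=\exp\Big[\gamma_*1\{r\le t,\ U_0\le H_0(r)\}-\int_{(0,r\wedge t]}e^{\gamma_*1\{U_0\le H_0(s)\}}d\Lambda_*(s)\Big],\\
\kappa_r&=1-\exp\Big[-\int_{(0,t]}e^{\gamma1\{U_1\le\tau_r(s)\}+\eta1\{r<s\}}d\Lambda(s)\Big].
\end{align*}
Supplementary Material E shows that
\begin{equation}\label{e:cox}
\psi^+(\theta)=\sup_C\Big\{E(w_\infty\kappa_\infty)+\int_{(0,t]}j^+(r)\,d\Lambda_*(r)\Big\},
\end{equation}
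where
\[
j^+(r)=E(w_r\kappa_r;O_r^c)+\int_0^\infty\!\!\int_0^1\min\{C(w_r>y_1,O_r),\,C(\kappa_r>y_2,O_r)\}\,dy_2\,dy_1.
\]
For $\psi^-(\theta)$, take the infimum and replace $\min\{a,b\}$ by $\max\{a+b-C(O_r),0\}$. We use these formulas as definitions when the baselines are step functions. The nonparametric maximum likelihood estimator (NPMLE) can then be plugged in without smoothing.

\begin{theorem}\label{t:est}
(i) If the baselines are step functions with $K$ jumps in total, each of $\psi^\pm(\theta)$ is the value of a linear program with $O(K^3)$ variables and constraints.

(ii) If all components of $\theta$ and $\theta'$ are bounded by $M$ in absolute value, then $|\psi^\pm(\theta)-\psi^\pm(\theta')|\le c_M\|\theta-\theta'\|$, where $c_M$ depends only on $M$.

(iii) Suppose $X$ is bounded and $\sup_x\|\hat\theta(x)-\theta(x)\|=O_p(n^{-1/2})$. Then
\[
n^{-1}\sum_{i=1}^n\psi^\pm(\hat\theta(X_i))=E\psi^\pm(\theta(X))+O_p(n^{-1/2}).
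\]
\end{theorem}

The proof is in Supplementary Material E. The NPMLE meets the condition in (iii) under the usual regularity conditions for the Cox model \cite{ag}. No margin condition or uniqueness of the optimal coupling is needed. By (ii), optimizing the bounds over a confidence region for $\theta$ of diameter $O_p(n^{-1/2})$ gives a confidence interval for $[\psi^-,\psi^+]$ with excess length $O_p(n^{-1/2})$.

\section{Application to the transplantation model}

We record three consequences for the Cox models of Section 3. We do not reanalyze the data.

First, Theorem \ref{t:null} becomes explicit. Suppose relapse has a nonzero coefficient $\eta$ in the death model of one arm. A nonzero inert measure in that arm would give two paths that agree on $[0,r]$ and satisfy $\gamma\ell(s)=\gamma\ell'(s)+\eta$ for almost every $s>r$. Letting $s\downarrow r$ gives $\eta=0$, a contradiction. Since \eqref{e:match} forces equal masses, $I_0=I_1=0$.

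The relapse hazard curve must therefore have the same law in both arms. The only atom of this law is the baseline hazard, and the ratio of the curve to that baseline is $e^{\gamma_*\ell(s)}$. Hence the sharper null is compatible with the data exactly when the two arms have the same relapse model and either $\gamma_*=0$ or $H_0=H_1$. Deng et al.\ \cite{deng} report different GVHD hazards in the two arms and estimate that GVHD lowers the relapse hazard. If both findings are correct, the sharper null is false, although their estimated interventional indirect effect is close to zero.

Second, condition \eqref{e:c1} fails whenever $\gamma_*\ne0$ and $\gamma\ne0$. The Cox specification therefore does not identify the natural effects.

Third, under Assumption \ref{a:nf}, the backward equation reduces to four ordinary differential equations. Let $a,b\in\{0,1\}$ be the GVHD statuses under treatments 0 and 1, and let $q_0,q_1$ be the GVHD hazards before relapse. Let $\lambda_{*a}$ be the relapse hazard in arm 0, $\lambda_b$ the death hazard before relapse in arm 1, and $K_b$ the risk after relapse. Then $V_{ab}(t)=0$ and
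\begin{align*}
-\frac{dV_{ab}}{ds}={}&\lambda_{*a}(K_b-V_{ab})+\lambda_b(1-V_{ab})+q_0(V_{1b}-V_{ab})+q_1(V_{a1}-V_{ab})\\
&+1\{a=b=0\}\min(q_0,q_1)\max(V_{11}-V_{10}-V_{01}+V_{00},\,0).
\end{align*}
The upper bound is $V_{00}(0)$. The lower bound is obtained by replacing the last maximum by a minimum.

These bounds remain sharp if we insist that the errors be independent over time. Let $\rho(s)$ be the optimal simultaneous rate in state $(0,0)$, and take one unit-rate Poisson measure on time and marks. Before relapse, start GVHD at the first point with mark in $[0,q_0]$ under treatment 0, and at the first point with mark in $[q_0-\rho,\,q_0-\rho+q_1]$ under treatment 1. The two intervals overlap in length $\rho$, as required.

\section{Discussion}

Under treatment-induced confounding, an indirect effect cannot be at once identified, nontrivial, analytic and zero under the sharper null. Interventional effects remain meaningful as effects of the interventions that define them, but changing the draw cannot give them a mechanistic interpretation. For mechanistic questions, Theorems \ref{t:null}, \ref{t:bounds} and \ref{t:hjb} state exactly what the data can establish.

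We note several limitations. First, Theorem \ref{t:imp}(i) concerns measures that remain defined when a binary coordinate is added to the confounder. It does not exclude a formula tailored to one parametric model. Second, the bounds are sharp at each $t$, but not necessarily jointly over $t$. They also presuppose that relapse is well defined when death is prevented. Third, for confounders with several events, we have not shown that Theorem \ref{t:hjb} stays sharp in the smaller model with errors independent over time. Fourth, we give a rate of convergence but not a limiting distribution. Efficient and multiply robust inference for the bounds remains open.

\appendix
\section*{Supplementary Material}

\section{Proof of Lemma \ref{l:id} and a construction}

Condition on $\varepsilon_L$ and use $g_{z,r}(L(z,\infty))=g_{z,r}(L(z,r))$. The triple $(T_1,L,T_2)=(T_1(z),L(z,T_1(z)),T_2(z,T_1(z)))$ then has law
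\begin{equation}\label{e:law}
\mu(dr)\,Q_{z,r}(d\ell)\,g_{z,r}(\ell)\,D_{z,r}(\ell)(du).
\end{equation}
This proves the ``if'' part. It also shows that the observed law is unchanged if $f_1$ and $f_2$ are replaced by the quantile functions of $G_z(\ell)$ and $D_{z,r}(\ell)$, evaluated at uniform errors. We call these the \emph{canonical maps}.

Under the canonical maps, the observed relapse process has intensity $1\{s\le T_1\wedge T_2\}\lambda_*(s;z,L)$ in the observed filtration enlarged by $(\varepsilon_L,\varepsilon_2)$. The death process has intensity $1\{s\le T_2\}\lambda(s;z,T_1,L)$ in the observed filtration enlarged by $(\varepsilon_L,\varepsilon_1)$. Both intensities are predictable in the observed filtration, so they are also the observed intensities.

Predictable intensities are determined by the observed law, almost everywhere in time and almost surely at the jump times. Hence two models with the same observed law have the same $g_{z,T_1}(L)$ and $D_{z,T_1}(L)$ almost surely on $\{T_2=\infty\}$. On this event, $(T_1,L)$ is fully observed. By \eqref{e:law}, its law there has the strictly positive density $g_{z,r}(\ell)D_{z,r}(\ell)(\{\infty\})$ with respect to $\mu(dr)Q_{z,r}(d\ell)$. Dividing by this density proves the ``only if'' part. \qed

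\medskip\noindent\textbf{Constructing a model.}
To build a model generating $P$, it suffices to construct paths $L(z,r)$ with laws $Q_{z,r}$ for $\mu$-almost every $r$, satisfying Assumption \ref{a:ie}(1), and to use the canonical maps. The same uniform errors are used for all $z$ and $r$.

All spaces involved are Polish. Each conditional law below is obtained by disintegrating a measure that has $r\sim\mu$ as a coordinate, with $r$ among the conditioning variables. It is therefore jointly measurable and correct for almost every $r$. A draw from it is a measurable function of the conditioning variables and a fresh uniform variable, which we include in $\varepsilon_L$ \cite[Theorem 6.3 and Lemma 3.22]{kall}. If a drawn path $L(z,r)$ differs from $L(z,\infty)$ on $[0,r]$, we replace it by $L(z,\infty)$. This alters its law only for a null set of $r$.

\section{Proofs of Theorems \ref{t:null} and \ref{t:imp}}

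\textbf{Theorem \ref{t:null}, necessity.}
Let $E_1$ and $E_2$ be the two events in the definition of the sharper null. Given $\varepsilon_L$, they depend on $\varepsilon_1$ and $\varepsilon_2$ respectively, so they are conditionally independent. Since $P(E_1^c\cap E_2^c)=0$, almost surely one of them has conditional probability one. Let $W=\{P(E_2\mid\varepsilon_L)=1\}$ and $I_z=P\{L(z,\infty)\in\cdot\,,\ W\}$.

By Fubini's theorem, for almost every $r$ we have $D_{z,r}(L(z,r))=D_{z,\infty}(L(z,\infty))$ almost surely on $W$. Also, $L(z,r)^r=L(z,\infty)^r$. The left side of \eqref{e:inert} therefore equals
\[
P\{(L(z,r)^r,\,D_{z,r}(L(z,r)))\in S,\ W\},
\]
which is at most the right side. Off $W$, the two relapse times agree almost surely given $\varepsilon_L$. Thus $G_0(L(0,\infty))=G_1(L(1,\infty))$ there, which gives \eqref{e:match}.

\medskip\noindent\textbf{Theorem \ref{t:null}, sufficiency.}
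By \eqref{e:match}, $I_0$ and $I_1$ have the same mass. Let $W$ be an event with this probability.

On $W$, draw each $L(z,\infty)$ from the normalized $I_z$. Then draw $L(z,r)$ from the conditional law of $Q_{z,r}$ given
\[
\ell^r=L(z,\infty)^r,\qquad D_{z,r}(\ell)=D_{z,\infty}(L(z,\infty)).
\]
Let $I_{z,r}=P\{L(z,r)\in\cdot\,,\ W\}$. The measures $I_{z,r}$ and $Q_{z,r}$ are mixtures of the same kernel against the left and right sides of \eqref{e:inert}. Hence $I_{z,r}\le Q_{z,r}$, and for almost every $r$ the drawn path satisfies both displayed equalities almost surely. In particular, $Q_{z,r}-I_{z,r}$ and $Q_{z,\infty}-I_z$ give the same law to $\ell^r$.

Off $W$, draw a relapse law $G$ from the normalized common measure in \eqref{e:match}. Draw $L(z,\infty)$ from $Q_{z,\infty}-I_z$ given $G_z(\ell)=G$. Then draw $L(z,r)$ from $Q_{z,r}-I_{z,r}$ given $\ell^r=L(z,\infty)^r$.

Altogether, $L(z,r)$ has law $Q_{z,r}$. With the canonical maps, $E_2$ holds almost surely on $W$ and $E_1$ holds almost surely off $W$. \qed

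\medskip\noindent\textbf{Theorem \ref{t:imp}(i).}
Start from a model for $P$ with canonical maps. Add to $\varepsilon_L$ an independent variable $W$ taking the values $0$, $1$ and $*$ with probabilities $\alpha$, $\alpha$ and $1-2\alpha$. Under treatment $z$, let the appended coordinate be $\sigma(z)=1\{W=z\}$.

If $\sigma(z)=1$, use the original equations for treatment $z$. If $\sigma(z)=0$, use the original equations for treatment $1-z$, with $r$ replaced by $\infty$. The relapse and death equations depend on $W$ only through the appended coordinate, so Assumption \ref{a:ie} holds. Since $P\{\sigma(z)=1\}=\alpha$, the observed law is $P_\alpha$.

If $W\in\{0,1\}$, then under both treatments the relapse time is the original $T_1(W)$. If $W=*$, then under both treatments the death time is free of $r$. So the sharper null holds.

A measure satisfying the criterion thus vanishes at $P_\alpha$ for all $\alpha\in(0,1/2]$. If it is analytic, it vanishes for all $\alpha\in(0,1)$ by the identity theorem. Letting $\alpha\uparrow1$ gives $\Phi(P)=0$.

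\medskip\noindent\textbf{Theorem \ref{t:imp}(ii).}
Let the confounder $L$ be constant in time and Bernoulli$(1/2)$ in each arm. Fix $0<c_0<c_1$. Let the relapse hazard be $c_L$ in arm 1 and $c_{1-L}$ in arm 0. Let the death hazard be $L\cdot1\{r<s\}$ in both arms.

Then $F_z=p(c_z)/2$, where $p(c)$ is the probability that the sum of independent exponential variables with rates $c$ and $1$ is at most $t$. Since $p$ is strictly increasing, $F_1>F_0$. Use the canonical maps. If treatment flips $L$, then $T_1(0)=T_1(1)$. If treatment leaves $L$ unchanged, then $T_2(0,r)=T_2(1,r)$ for all $r$. Both measures in a decomposition would have to vanish at this law, so they could not sum to $F_1-F_0$. \qed

\section{Proof of Theorem \ref{t:bounds}}

By Lemma \ref{l:id}, the functionals $J^\pm$ are the same for all models generating $P$.

\medskip\noindent\textbf{Validity.}
Take such a model and let $\pi$ be the law of $(A,B)$. Since $L(1,r)^r=B^r$, the conditional survival functions of $g_r(A)$ and $k_r(L(1,r))$ given $B^r$ are $a_r$ and $b_r$. We have
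\[
E\{g_r(A)k_r(L(1,r))\mid B^r\}=\int_0^c\!\!\int_0^1P\{g_r(A)>y_1,\ k_r(L(1,r))>y_2\mid B^r\}\,dy_2\,dy_1.
\]
The integrand lies between the Fr\'echet bounds $\max(a_r+b_r-1,0)$ and $\min(a_r,b_r)$. By \eqref{e:psi}, $J^-(\pi)\le\psi\le J^+(\pi)$.

\medskip\noindent\textbf{Simultaneous attainment over all branches.}
Fix $\pi\in\Pi$. Draw $(A,B)\sim\pi$ and an independent uniform variable $\xi$. For $r\le t$, let $R_r$ be the conditional distribution function of $g_r(A)$ given $B^r$, and put
\[
\xi_r=(1-\xi)R_r(g_r(A)-)+\xi R_r(g_r(A)).
\]
This is the distributional transform \cite{rusch}. Given $B^r$, the variable $\xi_r$ is uniform and $g_r(A)$ is almost surely the $\xi_r$-quantile of $R_r$.

Let $Y_r$ be the $\xi_r$-quantile of the law of $k_r$ under $Q_{1,r}(\cdot\mid\ell^r=B^r)$. Draw $L(1,r)$ from $Q_{1,r}$ given $\ell^r=B^r$ and $k_r(\ell)=Y_r$. The pair $(B^r,Y_r)$ has the law of $(\ell^r,k_r(\ell))$ under $Q_{1,r}$. Hence $L(1,r)\sim Q_{1,r}$ and $k_r(L(1,r))=Y_r$ almost surely. Draw $L(0,r)$ from $Q_{0,r}$ given $\ell^r=A^r$.

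By Supplementary Material A, this defines a model generating $P$. Given $B^r$, the variables $g_r(A)$ and $Y_r$ are nondecreasing functions of the same uniform variable. So the upper Fr\'echet bound is attained for almost every $r\le t$. At $r=\infty$, $b_r$ is an indicator and the two Fr\'echet bounds coincide. Thus $\psi=J^+(\pi)$. Defining $Y_r$ with $1-\xi_r$ gives $\psi=J^-(\pi)$.

Choosing between two such constructions by a coin included in $\varepsilon_L$ preserves $P$ and gives every intermediate value.

\medskip\noindent\textbf{Existence of optimal couplings.}
The set $\Pi$ is compact and metrizable in the weak topology. For bounded measurable $u$ and $v$, the map $\pi\mapsto E_\pi\{u(A)v(B)\}$ is continuous on $\Pi$. Indeed, approximating $u$ and $v$ by bounded continuous functions in $L^1$ of the fixed marginals approximates this map uniformly.

With $h$ ranging over measurable functions with values in $[0,1]$,
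\[
E\min\{a_r(y_1),b_r(y_2)\}=\inf_h\Big[E_\pi\big\{h(B^r)1\{g_r(A)>y_1\}\big\}+E\big\{(1-h(B^r))b_r(y_2)\big\}\Big].
\]
This is an infimum of continuous functions of $\pi$, so it is upper semicontinuous. By the reverse Fatou lemma, so is $J^+$. Similarly, $\max(a+b-1,0)=\sup_{0\le h\le1}h(a+b-1)$ shows that $J^-$ is lower semicontinuous. Both extrema are therefore attained, which proves (i).

\medskip\noindent\textbf{Point identification.}
We have $\min(a,b)-\max(a+b-1,0)=\min(a,b,1-a,1-b)$. Under the product coupling, $a_r(y_1)=P\{g_r(A)>y_1\}$ is not random. So $J^+=J^-$ at this coupling only if, for almost every $r$, either $g_r(A)$ is degenerate or $k_r(L(1,r))$ is degenerate given $B^r$. This is \eqref{e:c1}, which is thus necessary.

Now assume \eqref{e:c1}. For every $\pi$ and almost every $r$, one of $a_r$ and $b_r$ takes only the values $0$ and $1$. Both Fr\'echet bounds then equal $a_rb_r$, and
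\[
J^\pm(\pi)=\int E_\pi\{g_r(A)\bar k_r\}\,\mu(dr)=\text{constant}+E_\pi\langle\tilde g,\tilde k\rangle.
\]
Here $\tilde g$ and $\tilde k$ are the centered versions of $g_\cdot(A)$ and $\bar k_\cdot$, regarded as random elements of $L^2(\mu)$. The left side of \eqref{e:c2} equals $E\langle\tilde g,\tilde k\rangle^2$ under the product coupling.

If this is zero, the inner product vanishes on the product of the two supports, by continuity. Every coupling is concentrated on that set, so $\psi^-=\psi^+$.

If it is positive, there are bounded $u$ and $v$ with $E\{\langle\tilde g,\tilde k\rangle u(A)v(B)\}\ne0$ under the product coupling. Centering $u$ and $v$ does not change this expectation, and we may rescale so that $|uv|\le1$. The couplings with densities $1\pm uv$ relative to the product coupling then give different values. \qed

\section{Proof of Theorem \ref{t:hjb}}

We treat the upper bound, since the lower bound is symmetric. The intensities are bounded, so $\mathcal H^+_s$ is Lipschitz in $V_s$ for the supremum norm, with some constant $c'$. The map $V\mapsto\int_s^t\mathcal H^+_uV\,du$ is then a contraction for the norm $\sup_se^{-2c'(t-s)}\|V_s\|_\infty$. Let $V$ be its unique fixed point.

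Take any model that generates $P$ and satisfies Assumption \ref{a:nf}, and put
\[
S_s=\exp\Big[-\int_0^s\{\lambda_*(u;0,A)+\lambda(u;1,\infty,B)\}\,du\Big].
\]
Bounded intensities that are functions of a point process's own past determine its conditional law given $\mathcal G_s$ \cite{jacod}. So the conditional law of $L(1,s)$ given $\mathcal G_s$ is $Q_{1,s}(\cdot\mid\ell^s=B^s)$, and the conditional risk after relapse at $s$ is $K_s(B^s)$. Splitting according to whether relapse or death comes first gives
\[
\psi=E\int_0^tS_s\{\lambda_*(s;0,A)K_s(B^s)+\lambda(s;1,\infty,B)\}\,ds.
\]

Simultaneous jumps of $(A,B)$ to $(e,e')$ form a subset of the jumps of $A$, so they have a $\mathcal G$-intensity $\rho_s(e,e')$. Its row sums are at most $q_0(e)$ and its column sums are at most $q_1(e')$. The process $A$ jumps alone to $e$ at rate $q_0(e)-\sum_{e'}\rho_s(e,e')$, and similarly for $B$. The jumps of $V_s(A^s,B^s)$ therefore have compensator density
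\[
\sum_eq_0(e)\Delta_e+\sum_{e'}q_1(e')\Delta'_{e'}+\sum_{e,e'}\rho_s(e,e')\Delta_{ee'}.
\]
Between jumps, $V_s(A^s,B^s)$ has derivative $-\mathcal H^+_sV$. Apply the product rule to $S_sV_s(A^s,B^s)$, take expectations, and use $V_t=0$. All terms are bounded, and we obtain
\begin{equation}\label{e:ver}
\psi=EV_0(A^0,B^0)-E\int_0^tS_s\Big\{\max_\rho\sum\rho\,\Delta_{ee'}-\sum\rho_s\,\Delta_{ee'}\Big\}ds.
\end{equation}
The last integrand is nonnegative, which proves validity.

For sharpness, choose an optimal initial coupling and a Borel selection $\rho^*$ of the maximizer. Construct $(A,B)$ as the jump process with simultaneous rates $\rho^*$ and the separate rates given above. These rates are nonnegative and bounded, so the process exists. The total rates of $A$ and $B$ are $q_0$ and $q_1$, so the marginal laws are correct.

Take an independent unit-rate Poisson measure of points $(s,e,v)$, with $v$ ranging up to the bound on $q$. After time $r$, let $L(z,r)$ jump to $e$ at each point with $v\le q(s,e;z,r,L(z,r))$. In the filtration generated by $(A,B)$ and the Poisson measure, every $L(z,r)$ has its prescribed intensity. With the canonical maps, this model generates $P$ and satisfies Assumption \ref{a:nf}. The last term of \eqref{e:ver} is zero, so the bound is attained. A coin tossed at time zero gives the intermediate values. \qed

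\section{Proofs of \eqref{e:cox} and Theorem \ref{t:est}}

Every coupling of the two GVHD onset times arises from some $C$: draw each $U_z$ from its conditional law given the corresponding onset time. Moreover, $g_r(A)\,dr=w_r\,d\Lambda_*(r)$ and $g_\infty(A)=w_\infty$.

The path $s\mapsto1\{U_1\le\tau_r(s)\}$ has law $Q_{1,r}$ and agrees with $B$ up to $r$. Off $O_r$, GVHD has occurred by $r$, so $k_r$ is determined by $B^r$ and equals $\kappa_r$. On $O_r$, the history $B^r$ is the zero path, so conditioning on $B^r$ is conditioning on $O_r$. Substituting into $J^\pm$ gives \eqref{e:cox} and its lower counterpart.

\medskip\noindent\textbf{Part (i).}
The values of $H_z$ divide the range of $U_z$ into at most $K+1$ cells. The quantities $w_r$, $O_r$, $\kappa_r1_{O_r^c}$ and $\kappa_\infty$ depend only on the pair of cells. The probability $C(\kappa_r>y_2,O_r)$ does not depend on $C$.

Each of $w_r$ and $\kappa_r$ takes $O(K)$ values, and $\Lambda_*$ has at most $K$ jumps. So the objective is an affine function of the $O(K^2)$ cell probabilities plus a nonnegative combination of $O(K^3)$ minima of two affine functions. For the lower bound, these are maxima. One auxiliary variable for each such term gives the linear program.

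\medskip\noindent\textbf{Part (ii).}
Fix $C$, and let $c_M$ denote constants depending only on $M$. The variables $w_r$ and $\kappa_r$ are bounded by $c_M$. The functions $\min$ and $\max$ are Lipschitz, and $\int|1\{f>y\}-1\{f'>y\}|\,dy=|f-f'|$. Hence replacing $(w_r,\kappa_r,O_r)$ by another such triple $(w',\kappa',O')$ changes $j^\pm(r)$ by at most
\begin{equation}\label{e:dist}
c_M\{E|w_r-w'|+E|\kappa_r-\kappa'|+C(O_r\,\triangle\,O')\}.
\end{equation}
We use two elementary bounds:
\begin{gather}
E|1\{U_z\le a\}-1\{U_z\le a'\}|\le|a-a'|,\label{e:f1}\\
\Big|\int f\,d(\Lambda-\Lambda')\Big|\le2\{\sup|f|+\mathrm{TV}(f)\}\,\|\Lambda-\Lambda'\|_\infty,\label{e:f2}
\end{gather}
where $\mathrm{TV}$ is the total variation. The second follows by writing $f$ as a difference of monotone functions, whose level sets are intervals.

The integrands defining $w_r$ and $\kappa_r$ are step functions of $s$ with at most two jumps. By \eqref{e:f1} and \eqref{e:f2}, changing $\theta$ to $\theta'$ at fixed $r$ makes \eqref{e:dist} at most $c_M\|\theta-\theta'\|$. The same bound applies to the term $E(w_\infty\kappa_\infty)$.

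Next, change $r$ to $r'\in(r,t]$ at fixed $\theta$. We have $|\tau_{r'}(s)-\tau_r(s)|\le c_M\{H_1(r')-H_1(r)\}$ for all $s$. By \eqref{e:f1}, expression \eqref{e:dist} is at most $c_M$ times the sum of the increments of the four baselines over $(r,r']$. So $\mathrm{TV}(j^\pm)\le c_M$. Applying \eqref{e:f2} once more,
\[
\Big|\int j^\pm_\theta\,d\Lambda_*-\int j^\pm_{\theta'}\,d\Lambda_*'\Big|\le\Big|\int j^\pm_\theta\,d(\Lambda_*-\Lambda_*')\Big|+\int|j^\pm_\theta-j^\pm_{\theta'}|\,d\Lambda_*'\le c_M\|\theta-\theta'\|.
\]
The bound is uniform in $C$, so it passes to the supremum and the infimum.

\medskip\noindent\textbf{Part (iii).}
With probability tending to one, $\hat\theta(x)$ and $\theta(x)$ are bounded by a common $M$ for all $x$. By (ii), replacing $\hat\theta$ by $\theta$ changes the sample average by $O_p(n^{-1/2})$. What remains is an average of independent bounded variables, to which Chebyshev's inequality applies. \qed

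\end{document}
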